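\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\bt}{\bar\theta}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Sc}{\mathrm{Sc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Ricci flow of metrics with small mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Ricci DeTurck flow, in all dimensions, for measurable initial metrics whose mean oscillation on balls adapted to the metric is smaller than a dimensional constant. The initial metric need not have weak derivatives, and it need not be bounded from above or below. The solutions are smooth for positive times and unique, and the condition on the initial metric is also necessary for the scale invariant estimates which they satisfy. On a closed $n$-manifold this gives a flow from every uniformly elliptic VMO metric, and from every metric with $g_0,g_0^{-1}\in W^{1,n}$. In dimension four, $g_0,g_0^{-1}\in W^{2,2}$ suffices. For $n\geq3$, an example shows that uniform bounds together with all subcritical Sobolev regularity do not suffice.
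\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to characterise the non-smooth metrics which are initial values of smooth solutions to Ricci DeTurck flow with small scale invariant derivatives.

Fix a smooth Riemannian manifold $(M^n,h)$, $n\ge2$. We write $\nabla$ for its Levi-Civita connection and $R$ for its curvature tensor, taken to be of type $(1,3)$. The Ricci DeTurck flow \cite{DeT} with background $h$ is
\begin{equation}\label{RDF}
\partial_tg=-2\,\mathrm{Rc}(g)+\mathcal L_Wg,\qquad W^k=g^{ij}\big(\Gamma(g)^k_{ij}-\Gamma(h)^k_{ij}\big).
\end{equation}
Pulling a solution back by the diffeomorphisms generated by $-W$ produces a solution of Hamilton's Ricci flow \cite{Ham}. By \cite[Lemma 2.1]{Shi}, equation \eqref{RDF} has the form
\begin{equation}\label{RDF2}
\partial_tg=g^{ab}\nabla_a\nabla_bg+g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*R,
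\end{equation}
where $*$ only contracts upper indices with lower ones. Thus $h$ enters through its connection alone, and every term can be measured with $g$ itself.

Earlier existence theorems for \eqref{RDF} with rough data are of two kinds. In the first, $g_0$ is uniformly close to a smooth metric, or has small pointwise oscillation on small balls: see Simon \cite{Simon}, Koch and Lamm \cite{KL,KL2}, and Litzinger and Simon \cite{LiS}. In the second, $a^{-1}h\le g_0\le ah$ for an arbitrary $a$, and $g_0$ has weak derivatives. Lamm and Simon \cite{LS} treated $L^\infty\cap W^{2,2}$ in dimension four. Chu and Lee \cite{CL} extended this to $L^\infty\cap W^{1,n}$ in higher dimensions, which is also the class used in the recent work \cite{LLS}. Lee and Liu \cite{LL} treated bounded metrics satisfying a Morrey condition. In a different direction, \cite{CLL} and the papers cited there study small $L^\infty$ perturbations of certain singular Ricci flows, using a time dependent background.

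Here we remove both the pointwise bounds and the weak derivatives. We ask only that $g_0$ be close in the mean, on every small ball, to a metric which varies slowly at that scale. The balls are those of the slowly varying metric, so they may be arbitrarily eccentric with respect to $h$. The smallness required depends only on $n$. Up to dimensional constants the condition is also necessary for the estimates that we prove, and for $n\geq3$ it cannot be omitted.

The norm that we use for solutions is of the Carleson type which appears in the characterisation of BMO by Fefferman and Stein \cite{FS}. Such norms were applied to Navier--Stokes by Koch and Tataru \cite{KT}, to \eqref{RDF} with small $L^\infty$ data by Koch and Lamm \cite{KL}, and to harmonic map flow with small BMO data by Wang \cite{Wang}. Those arguments perturb a fixed heat operator, which is not available when $g$ is unbounded. We use energy estimates instead, with a weight built from the solution of $(\partial_t-g^{ab}\nabla_a\nabla_b)u=|\nabla g|_g^2$. This weight adapts the idea of Uchiyama's proof of the Carleson embedding theorem, see \cite{PTW}.

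We end the introduction with two examples, written in coordinates near the origin and extended smoothly to a closed manifold. With $\lambda=\log\log(1/|x|)$ on $\R^4$, the metric
\[
g_0=\lambda\,dx_1^2+\lambda^{-1}dx_2^2+dx_3^2+dx_4^2
\]
and its inverse are in $W^{2,2}$, and both are unbounded. For any $b>0$ the metric
\[
g_0=\exp\big(b\sin\log\log(1/|x_1|)\big)\,\de
\]
is bounded and in VMO. It is discontinuous along a hypersurface and is not in $W^{1,1}$. Theorem \ref{closed} applies to both.

\section{Main results}
As in \cite{LS}, we assume throughout that
\begin{equation}\label{bg}
\begin{gathered}
(M,h)\text{ is connected, complete and without boundary,}\\
\mathrm{inj}(M,h)>0,\qquad \sup_M|\nabla^kR|_h<\infty\quad\text{for all }k\geq0.
\end{gathered}
\end{equation}
Integrals and volumes $|\cdot|$ are always taken with respect to $h$. In $|\cdot|_g$, all indices are measured with $g$. A \emph{measurable metric} is a measurable symmetric two-tensor which is positive definite almost everywhere. We first state the simplest consequence of our results.

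\begin{thm}\label{closed}
Let $M^n$ be closed and let $g_0$ be a measurable metric. Assume that either
\begin{itemize}
\item[(i)] $a^{-1}h\le g_0\le ah$ for some $a<\infty$, and $g_0\in\mathrm{VMO}$, or
\item[(ii)] $g_0,g_0^{-1}\in W^{1,n}$. This holds if $n=4$ and $g_0,g_0^{-1}\in W^{2,2}$.
\end{itemize}
Then there is a smooth solution $g(t)_{t\in(0,T]}$ of \eqref{RDF} such that, as $t\searrow0$,
\[
g(t)^{\pm1}\to g_0^{\pm1}\ \text{ in }L^p\ \ (1\le p<\infty),\qquad t^{k/2}\sup_M|\nabla^kg|_g\to0\ \ (k\geq1).
\]
It is unique in the sense of Theorems \ref{main} and \ref{converse}.
\end{thm}
\begin{proof}
Combine Theorems \ref{main} and \ref{classes} below.
\end{proof}

To state the general result we define, for two inner products $A,A'$,
\[
\theta(A,A')=\min\{\lambda\geq0: e^{-\lambda}A'\le A\le e^{\lambda}A'\},\qquad \bt=\min\{1,\theta\}.
\]

\begin{defn}
A smooth family of metrics $\ga(t)_{t\in(0,\tau]}$ is \emph{$\ep$-slow} if $a^{-1}h\le\ga(\tau)\le ah$ for some $a<\infty$, and
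\begin{equation}\label{slow}
\sqrt t\,|\nabla\ga|_\ga+t\,|\partial_t\ga|_\ga\le\ep\quad\text{on }M\times(0,\tau].
\end{equation}
We write $B_t(x)=B_{\ga(t)}(x,\sqrt t)$. Such a family is an \emph{$\ep$-reference family} for a measurable metric $g_0$ if in addition
\begin{equation}\label{osc}
\fint_{B_t(x)}\bt\big(g_0,\ga(t)\big)^2\le\ep^2\quad\text{for all }(x,t)\in M\times(0,\tau].
\end{equation}
The \emph{oscillation} $\omega(g_0)$ is the infimum of those $\ep>0$ for which $g_0$ has an $\ep$-reference family.
\end{defn}

The metric $\ga(t)$ plays the role of the mean value of $g_0$ at scale $\sqrt t$. The choice $\ga\equiv h$ shows that $\omega(g_0)\le\sup\theta(g_0,h)$. For a solution $g(t)_{t\in(0,T]}$ we set
\[
\|g\|_T=\sup_{M\times(0,T]}\Big[\sqrt t\,|\nabla g|_g+t|\partial_tg|_g+\Big(\int_0^t\fint_{B_{g(t)}(x,\sqrt t)}|\nabla g(s)|^2_{g(s)}\,dh\,ds\Big)^{1/2}\Big].
\]

\begin{thm}\label{main}
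There are constants $\ep_0,\de_0,C_0>0$, depending only on $n$, with the following property. Let $\ga$ be an $\ep$-reference family for $g_0$, where $\ep\le\ep_0$. Then there are $T=T(h,a,\tau,\ep)\in(0,\tau]$ and a smooth solution $g(t)_{t\in(0,T]}$ of \eqref{RDF} with
\begin{align}
&\theta(g(t),\ga(t))\le C_0\ep,\tag{${\rm a}_t$}\label{a}\\
&\|g\|_T\le C_0\ep,\tag{${\rm b}_t$}\label{b}\\
&|\nabla^kg|_g\le c_k(h)\,\ep\,t^{-k/2}\quad\text{for all }k\geq1,\tag{${\rm c}_t$}\label{c}\\
&g(t)\to g_0\ \text{ locally in measure as }t\searrow0.\tag{${\rm d}_t$}\label{d}
\end{align}
Moreover:
\begin{itemize}
\item[(i)] If $g_0\le bh$, then $g(t)\le e^{C_0\ep}bh$. If $g_0\in L^p_\loc$ with $1\le p<\infty$, then $g(t)\to g_0$ in $L^p_\loc$. Both statements also hold for the inverse metrics.
\item[(ii)] The convergence is locally uniform on every open set on which $g_0$ is a continuous metric.
\item[(iii)] Any smooth solution $\tilde g(t)_{t\in(0,T']}$, $T'\le T$, which satisfies \eqref{d} and $\theta(\tilde g(t),\ga(t))\le\de_0$ is equal to $g$.
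\item[(iv)] For small times $g$ does not depend on the choice of $\ga$. If $\omega(g_0)=0$, then $t^{k/2}\sup_M|\nabla^kg|_g\to0$ as $t\searrow0$, for all $k\geq1$.
\end{itemize}
\end{thm}
\begin{proof}
Existence, (i) and (ii) are proved in Section \ref{secexist}; (iii) and (iv) are proved in Section \ref{secunique}.
\end{proof}

By \eqref{c}, the related Ricci flow satisfies $|\Rm|\le c(h)\ep/t$. The next theorem shows that the hypothesis of Theorem \ref{main} is necessary for \eqref{b}.

\begin{thm}\label{converse}
There are $\ep_1,C_1>0$, depending only on $n$, such that the following holds. Let $g(t)_{t\in(0,T]}$ be a smooth solution of \eqref{RDF} with $g(T)$ uniformly equivalent to $h$ and $\|g\|_T\le\ep\le\ep_1$. Suppose that \eqref{d} holds for a measurable metric $g_0$. Then $\omega(g_0)\le C_1\ep$, and for small times $g$ is the solution of Theorem \ref{main}.
\end{thm}
\begin{proof}
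This is proved in Section \ref{secunique}.
\end{proof}

We now give two criteria for small oscillation which refer only to balls of $h$. Let $P_{z,x}$ be $h$-parallel transport from $z$ to a nearby point $x$ along the shortest geodesic. If $g_0,g_0^{-1}\in W^{1,1}_\loc$, we put
\[
|Dg_0|^2=h^{ab}\langle\nabla_ag_0,\nabla_bg_0\rangle_{g_0}=-h^{ab}\,\nabla_a(g_0)_{ij}\,\nabla_b(g_0)^{ij}.
\]

\begin{thm}\label{classes}
Let $g_0$ be a measurable metric, $r_0>0$ and $0<\eta\le1$.
\begin{itemize}
\item[(i)] Suppose that $a^{-1}h\le g_0\le ah$ and that, for all $x\in M$ and $r\le r_0$,
\[
\fint_{B_h(x,r)}|P_{z,x}g_0(z)-A_{x,r}|_h\,dh(z)\le\eta,
\]
where $A_{x,r}$ is the mean of $P_{z,x}g_0(z)$ over the ball. Then $\omega(g_0)\le C(n,a)\sqrt\eta$.
\item[(ii)] Suppose that $g_0,g_0^{-1}\in W^{1,1}_\loc$ and $\sup_x\int_{B_h(x,1)}\theta(g_0,h)<\infty$. Suppose also that, for some $p\in(n-1,n]$, all $x\in M$ and all $r\le r_0$,
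\[
r\Big(\fint_{B_h(x,r)}|Dg_0|^p\Big)^{1/p}\le\eta\le\eta_0(n).
\]
Then $\omega(g_0)\le C(n,p)\sqrt\eta$.
\end{itemize}
\end{thm}
\begin{proof}
This is proved in Section \ref{secclasses}.
\end{proof}

The last hypothesis of (ii) holds for every $\eta$, with a suitable $r_0$, if $|Dg_0|$ lies in $L^n(M)$ or in a Lorentz space $L^{n,q}(M)$ with $q<\infty$. Since $|Dg_0|^2\le|\nabla g_0|_h|\nabla g_0^{-1}|_h$, we get $\omega(g_0)=0$ in both cases of Theorem \ref{closed}.

\begin{rmk}
The solutions constructed in \cite{LS,CL} are uniformly equivalent to $h$. For them $\sqrt t|\nabla g|+t|\nabla^2g|$ is small, and $\nabla g(t)$ is small in $L^n$ on balls of a fixed radius. By H\"older's inequality $\|g\|_T$ is then small. So, once the smallness parameters in those papers are small enough, Theorem \ref{converse} identifies their solutions with ours for small times, and the Sobolev estimates proved there remain available. For unbounded data we do not prove convergence in Sobolev norms. We also do not treat the collapsed backgrounds allowed in \cite{CL}.
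\end{rmk}

It is natural to ask whether the bound $a^{-1}h\le g_0\le ah$ alone is enough. It is not.

\begin{thm}\label{counter}
Let $M^n$ be closed, $n\geq3$, and $o\in M$. There is a metric $g_0$, uniformly equivalent to $h$ and smooth on $M\setminus\{o\}$, with the following properties.
\begin{itemize}
\item[(i)] $g_0,g_0^{-1}\in W^{k,p}$ whenever $kp<n$, and $\nabla^kg_0\in L^{n/k,\infty}$ for $1\le k<n$.
\item[(ii)] For no $T>0$ is there a smooth solution $g(t)_{t\in(0,T]}$ of \eqref{RDF} on $M$ which converges to $g_0$ locally uniformly on $M\setminus\{o\}$.
\end{itemize}
\end{thm}
\begin{proof}
This is proved in Section \ref{seccounter}.
\end{proof}

No bounds on the solution are assumed in (ii), but we do not exclude solutions which attain $g_0$ only in a weaker sense. Consider metrics with $g_0,g_0^{-1}\in W^{k,p}$ on a closed manifold of dimension $n\geq3$, where $k\in\mathbb N$ and $p\geq1$. Theorems \ref{main}, \ref{classes} and \ref{counter} show that all of them generate a flow, attaining its data uniformly where they are continuous, if and only if $kp\geq n$.

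\section{Outline of the paper}
Section \ref{secslow} contains the geometry of slow families. In Section \ref{secenergy} we prove the weighted energy estimates, and in Section \ref{secapriori} we turn them into pointwise a priori estimates. Sections \ref{secexist} and \ref{secunique} contain the proofs of Theorems \ref{main} and \ref{converse}. Theorem \ref{classes} is proved in Section \ref{secclasses}, and Theorem \ref{counter} in Section \ref{seccounter}. Appendix \ref{app} collects the local parabolic estimates.

Unless we indicate otherwise, $C$ is a constant depending only on $n$, and $\ep\le\frac1{20}$ is smaller than a constant depending only on $n$.

\section{Geometry of slow families}\label{secslow}
Both $\theta$ and $\bt$ are distances, $\theta$-balls are convex, and the $\theta$-length of a path of inner products is at most $\int|\dot A|_A$. Using parallel transport, we obtain for two metrics $A,A'$ and a vector $V$
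\begin{equation}\label{lip}
|V\theta(A,A')|\le|\nabla_VA|_A+|\nabla_VA'|_{A'}.
\end{equation}
For an $\ep$-slow family we also obtain
\begin{equation}\label{scales}
\theta(\ga(s),\ga(t))\le\ep\,|\log(t/s)|.
\end{equation}
In particular $\theta(\ga(t),h)\le\log a+\ep\log(\tau/t)$. After replacing $\tau$ by a smaller number depending only on $h,a,\tau,\ep$, we may therefore assume that
\begin{equation}\label{norm}
\tau\le\tau_0(h,\ep),\qquad t^{1/10}h\le\ga(t)\le t^{-1/10}h.
\end{equation}
Here $\tau_0(h,\ep)\le\ep^3$ is nondecreasing in $\ep$ and is fixed by the next lemma. We call such a family \emph{normalised}. Note that then $B_{\ga(t)}(x,j\sqrt t)\subset B_h(x,jt^{9/20})$.

\begin{lemma}\label{geom}
If $\tau_0$ is small enough, a normalised $\ep$-slow family has the following properties at every $(x,t)$.
\begin{itemize}
\item[(i)] There are \emph{adapted coordinates} $y$, $|y|<10$, obtained from $h$-normal coordinates at $x$ by a linear map, in which $\ga(x,t)=t\de$ and
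\[
\theta(\ga(t),t\de)\le C\ep,\qquad\|\Gamma\|_{C^2}\le\ep,\qquad\|\Gamma\|_{C^k}\le c_k(h)\ep .
\]
Here $\Gamma=\Gamma(h)$. The measure $dh$ is within a factor $2$ of a constant multiple of $dy$.
\item[(ii)] We have $|B_{\ga(t)}(x,8\sqrt t)|\le C|B_{\ga(t)}(x,\sqrt t/8)|$. For $f\geq0$ and measurable $S\subset M$,
\begin{equation}\label{fub}
\int_S\Big(\fint_{B_t(z)}f\Big)dh(z)\le C\int_{S'}f,\qquad S'=\bigcup_{z\in S}B_t(z).
\end{equation}
\item[(iii)] For a suitable $\kappa=\kappa(n)$, the weight
\[
\varphi_{x,t}=|B_t(x)|^{-1}\exp\big(-\kappa\,d_{\ga(t)}(x,\cdot)/\sqrt t\big)
\]
has mass at most $Ce^{-j}$ outside $B_{\ga(t)}(x,j\sqrt t)$, and for $f\geq0$
\begin{equation}\label{weight}
C^{-1}\fint_{B_{\ga(t)}(x,8\sqrt t)}f\le\int_Mf\varphi_{x,t}\le C\sup_z\fint_{B_t(z)}f.
\end{equation}
\item[(iv)] If $s\le t$ and $g$ is a metric with $\theta(g,\ga(s))\le1$, then
\[
|R|_g\le\ep^2s^{-1/2},\qquad|\nabla\varphi_{x,t}|_g^2\le\mu_t(s)\varphi_{x,t}^2,\qquad\text{where }\mu_t(s)=C(st)^{-1/2}.
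\]
\end{itemize}
\end{lemma}
\begin{proof}
Write the normal coordinates as $Ly$, with $L$ chosen so that $\ga(x,t)=t\de$ in the coordinates $y$. By \eqref{norm}, $|L|\le t^{9/20}$ and $|L^{-1}|\le t^{-11/20}$. Hence
\[
|\partial_y^k\Gamma|\le c_k(h)|L^{-1}||L|^{k+2}\le c_k(h)t^{1/3}.
\]
This gives the claims about $\Gamma$ and $dh$. Along a ray from the origin, parametrised by $|y|$, the matrix $A=\ga_{ij}/t$ satisfies $|\dot A|_A\le C\ep$ as long as $\theta(A,\de)\le1$, by \eqref{slow} and the bound for $\Gamma$. This proves (i).

The first claim of (ii) follows from (i). It shows that $|B_t(z)|$ and $|B_t(w)|$ are comparable if $w\in B_t(z)$, so \eqref{fub} follows from Fubini's theorem.

By (i) and (ii), a $\ga(t)$-ball of radius $2\sqrt t$ is covered by $C$ balls $B_t(z)$ of comparable volume. By induction, $B_{\ga(t)}(x,j\sqrt t)$ is covered by $C^j$ balls $B_t(z)$, each of volume at most $C^j|B_t(x)|$. Choosing $\kappa$ with $C^2e^{-\kappa}\le e^{-1}$ and summing over $j$ gives (iii).

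Finally, \eqref{norm} gives $|R|_g\le C(h)s^{-1/5}$. The second estimate of (iv) follows from \eqref{scales} and $|\nabla\varphi_{x,t}|_{\ga(t)}\le\kappa t^{-1/2}\varphi_{x,t}$.
\end{proof}

A \emph{test metric} is a smooth metric which equals $h$ outside a compact set. Every measurable metric is a limit of test metrics, locally in measure. By Chebyshev's inequality, \eqref{osc} implies that
\begin{equation}\label{cheb}
\theta(g_0,\ga(t))\le2\ep\quad\text{on at least three quarters of each ball }B_t(x).
\end{equation}

\begin{lemma}\label{ref}
Let $\ga$ be a normalised $\ep$-reference family for $g_0$.
\begin{itemize}
\item[(i)] For compact $\Sigma\subset M$ we have $|\Sigma\cap\{\theta(g_0,\ga(t))>6\ep\}|\to0$ as $t\searrow0$.
\item[(ii)] For $s\le t$ we have $\fint_{B_t(x)}\bt(\ga(s),\ga(t))^2\le C\ep^2$.
\item[(iii)] If $\ga'$ is a second such family on the same interval, then $\theta(\ga,\ga')\le C\ep$.
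\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $\hat g$ be a test metric and $S=\{\theta(g_0,\hat g)>\ep\}$. Suppose that $z\notin S$ and $\fint_{B_t(z)}1_S<\frac12$. By \eqref{cheb} there is a point of $B_t(z)$ at which $\theta(\ga(t),\hat g)\le3\ep$. For small $t$, \eqref{lip} then gives $\theta(\ga(t),\hat g)\le5\ep$ at $z$, so $\theta(g_0,\ga(t))\le6\ep$ at $z$. By \eqref{fub}, the remaining $z\in\Sigma$ have measure at most $C|S\cap\Sigma'|$, where $\Sigma'$ is the $1$-neighbourhood of $\Sigma$ with respect to $h$. This is arbitrarily small for a suitable $\hat g$.

(ii) By \eqref{scales}, a curve of $\ga(s)$-length less than $\sqrt s$ has $\ga(t)$-length less than $\sqrt t$. So $B_s(z)\subset B_t(z)$, and by \eqref{lip} the function $\vartheta=\bt(\ga(s),\ga(t))$ satisfies
\[
\vartheta(z)\le2\ep+\bt(g_0,\ga(s))(w)+\bt(g_0,\ga(t))(w)\quad\text{for }w\in B_s(z).
\]
Squaring and averaging in $w$ gives $\vartheta(z)^2\le C\ep^2+3\fint_{B_s(z)}\bt(g_0,\ga(t))^2$. Now integrate over $z\in B_t(x)$, apply \eqref{fub} at time $s$, and use \eqref{weight} and \eqref{osc}.

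(iii) Put $\vartheta=\theta(\ga,\ga')$ and suppose that $\vartheta(x,t)\le1$. Let $D$ and $D'$ be the balls of radius $\sqrt t/4$ about $x$ for $\ga(t)$ and $\ga'(t)$. By \eqref{lip} and a continuity argument along geodesics, $|\vartheta(\cdot,t)-\vartheta(x,t)|\le C\ep$ on $D\cup D'$. Hence $D\cup D'\subset B_t(x)\cap B_t'(x)$, and all four balls have comparable volume. So \eqref{osc} gives $\fint_D\min\{1,\vartheta\}^2\le C\ep^2$, and therefore $\vartheta(x,t)\le C\ep$. Thus the continuous function $\vartheta$ omits the interval $(C\ep,1]$. By (i) it takes values at most $12\ep$, and $M\times(0,\tau]$ is connected.
\end{proof}

\section{Weighted energy estimates}\label{secenergy}
We call a solution $g$ on $M\times[s_0,s_1]$ \emph{regular} if it is smooth, uniformly equivalent to $h$, and every $\nabla^kg$ is bounded. In this section $g$ is regular, norms are taken with respect to $g$, $\dv X=\nabla_aX^a$, and
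\[
E=|\nabla g|_g^2 .
\]
A \emph{potential} is a smooth function $u\geq0$, bounded together with its derivatives, which satisfies
\begin{equation}\label{pot}
\partial_su-g^{ab}\nabla_a\nabla_bu=E.
\end{equation}
We fix a time independent, integrable Lipschitz function $\varphi>0$ with $|\nabla\varphi|_{g(s)}^2\le\mu(s)\varphi^2$, where $\mu\in L^1(s_0,s_1)$. Integration by parts against $\varphi$ is justified by cutting off, since the other factors below are bounded.

The first lemma says that, if there is a small potential, a term $E\phi$ in a differential inequality for $\phi$ costs only a constant factor.

\begin{lemma}\label{energy}
For each $K\geq1$ there are $U_K,C_K>0$, depending only on $n$ and $K$, such that the following holds. Assume that there is a potential $u\le U_K$. Let $\phi,G,f\geq0$ be bounded continuous functions and $X$ a bounded vector field, with $\phi$ and $X$ smooth and $\partial_s\phi$ bounded. Put $H=G+(E+\mu)\phi+f$, and suppose that
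\begin{equation}\label{hyp}
\partial_s\phi+G\le\dv X+K\big((E+\mu)\phi+f\big),\qquad|X|^2+|\nabla\phi|^2\le K\phi H.
\end{equation}
Then
\[
\int_M\phi(s_1)\varphi+\int_{s_0}^{s_1}\!\!\int_MG\varphi\le C_Ke^{C_K\int\mu}\Big(\int_M\phi(s_0)\varphi+\int_{s_0}^{s_1}\!\!\int_Mf\varphi\Big).
\]
\end{lemma}
\begin{proof}
Let $\alpha(u)=1-Lu+Nu^2$, where $L=2K+1$ and $N$ is chosen below. With $U_K=\min\{\frac1{2L},\frac L{4N}\}$ we have
\[
\tfrac12\le\alpha\le1,\qquad-L\le\alpha'\le-\tfrac L2,\qquad\alpha''=2N.
\]
We differentiate $J=\int\alpha(u)\phi\varphi$ using \eqref{pot} and \eqref{hyp}, and integrate the terms containing $\dv X$ and $\nabla^2u$ by parts. Since $|\nabla_ag^{ab}|\le C\sqrt E$, this gives
\begin{align*}
J'\le{}&\int\Big(-\tfrac12G+K\big((E+\mu)\phi+f\big)-\tfrac L2E\phi-2N\phi|\nabla u|^2\Big)\varphi\\
&+\int\Big(L|\nabla u|\big(|X|+|\nabla\phi|+\sqrt\mu\,\phi+C\sqrt E\,\phi\big)+\sqrt\mu\,|X|\Big)\varphi .
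\end{align*}
By \eqref{hyp} and Young's inequality, the bracket in the second integral is at most
\[
C_K\big(L|\nabla u|+\sqrt\mu\big)\sqrt{\phi H}\le\tfrac14H+C_K'L^2\phi|\nabla u|^2+C_K'\mu\phi,
\]
where $C_K'$ does not depend on $N$. Take $2N=C_K'L^2$. As $K+\frac14<\frac L2$, we obtain
\[
J'+\frac14\int G\varphi\le C_K\mu J+C_K\int f\varphi,
\]
and Gronwall's lemma finishes the proof.
\end{proof}

We apply this to a truncated distance from $g$ to a fixed metric. Choose a smooth nondecreasing function $\chi$ with $\chi(r)=r$ near $0$ which is constant on $[\frac14,\infty)$, and set
\[
F(A,A')=\chi\big(|A-A'|^2_{A'}\big).
\]
The function $F$ is invariant under linear changes of basis, and $C^{-1}\bt^2\le F\le C\bt^2$. Its derivatives vanish unless $\frac12A'\le A\le\frac32A'$. Measuring with $A$, and writing $D_1$ for differentiation in the first argument, we have
\begin{equation}\label{F}
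|DF|^2\le CF,\qquad|D^2F|\le C,\qquad D_1^2F(k,k)\geq(1-CF)|k|^2.
\end{equation}
The last inequality holds because $D_1^2F(k,k)=2|k|_{A'}^2$ near the diagonal.

Let $\hat g$ be a smooth time independent metric, and put $F=F(g,\hat g)$ and $X_F^a=g^{ab}D_1F\cdot\nabla_bg$. For any smooth solution $g$, \eqref{RDF2} and the chain rule give
\begin{equation}\label{Fev}
\begin{split}
\partial_sF={}&\dv X_F-g^{ab}D_1^2F(\nabla_ag,\nabla_bg)\\
&+O\big(\sqrt F\,E+\sqrt E\,|\nabla\hat g|_{\hat g}+|R|\big),\qquad|X_F|^2\le CFE,
\end{split}
\end{equation}
with dimensional constants.

\begin{lemma}\label{comp}
There are $U_0,\de_2>0$, depending only on $n$, such that the following holds if there is a potential $u\le U_0$.
\begin{itemize}
\item[(i)] Let $\hat g$ be a smooth metric, uniformly equivalent to $h$, with $\nabla\hat g$ bounded. Put $I(s)=\int(\bt(g(s),\hat g)^2+u(s)^2)\varphi$. Then
\[
I(s_1)+\int_{s_0}^{s_1}\!\!\int_ME\varphi\le Ce^{C\int\mu}\Big(I(s_0)+\int_{s_0}^{s_1}\!\!\int_M\big(|\nabla\hat g|_{\hat g}^2+|R|\big)\varphi\Big).
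\]
\item[(ii)] Let $\tilde g$ be a second regular solution with $\theta(g,\tilde g)\le\de_2$, and assume that $|R|\le\mu$. Then
\[
\int_M|\tilde g-g|^2(s_1)\,\varphi\le Ce^{C\int\mu}\int_M|\tilde g-g|^2(s_0)\,\varphi .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $f=|\nabla\hat g|_{\hat g}^2+|R|$. By \eqref{F}, \eqref{Fev} and Young's inequality,
\[
\partial_sF+\tfrac12E\le\dv X_F+C(FE+f),\qquad|\nabla F|^2\le CF(E+f).
\]
With $X_u^a=2ug^{ab}\nabla_bu$, equation \eqref{pot} gives, for small $U_0$,
\[
\partial_su^2=\dv X_u-2|\nabla u|^2-2u\nabla_ag^{ab}\nabla_bu+2uE\le\dv X_u-|\nabla u|^2+\tfrac14E.
\]
Hence \eqref{hyp} holds, with $K=K(n)$, for
\[
\phi=F+u^2,\qquad G=\tfrac14E+|\nabla u|^2,\qquad X=X_F+X_u.
\]
We require $U_0\le U_K$ and apply Lemma \ref{energy}.

(ii) Put $w=\tilde g-g$. Writing the leading term of \eqref{RDF2} in divergence form and subtracting the two equations, we get $\partial_sw=\nabla_aY^a+Z$, where
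\begin{gather*}
Y^a=\tilde g^{ab}\nabla_bw+(\tilde g^{ab}-g^{ab})\nabla_bg,\\
|Z|\le C\big(|\nabla w|^2+\sqrt E\,|\nabla w|+(E+|R|)|w|\big).
\end{gather*}
Let $\phi=|w|^2$ and $(w^2)_{ij}=w_{ik}g^{kl}w_{lj}$. Then $\partial_s\phi=2\langle w,\partial_sw\rangle-2\langle w^2,\partial_sg\rangle$. With $X^a=2\langle w,Y^a\rangle-2g^{ab}\langle w^2,\nabla_bg\rangle$, the product rule gives
\[
\partial_s\phi=\dv X-2|\nabla w|^2+O\big(|w||\nabla w|^2+\sqrt E\,|w||\nabla w|+(E+|R|)|w|^2\big).
\]
Also $|X|+|\nabla\phi|\le C|w|(|\nabla w|+\sqrt E|w|)$. If $\de_2$ is small, \eqref{hyp} therefore holds with $G=|\nabla w|^2$, $f=0$ and another $K=K(n)$. Again we require $U_0\le U_K$.
\end{proof}

\section{$L^\infty$- and $C^1$-estimates}\label{secapriori}
Let $\de_1$ be the constant of Lemma \ref{interior}. We fix $\de_0\le\min\{1,\de_2/2\}$ so small that $\theta(A,\de)\le2\de_0$ implies $|A-\de|\le\de_1$. All later choices of $\ep$ are small compared to $\de_0$ and $U_0$.

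\begin{thm}\label{apriori}
Let $g$ be a regular solution on $[0,S]$, and let $u$ be the potential with $u(\cdot,0)=0$. Let $\ga$ be a normalised $\ep$-reference family for $g(0)$, with $\tau\geq S$. Assume that
\begin{equation}\label{boot}
\theta(g(t),\ga(t))\le\de_0\quad\text{and}\quad u\le U_0\qquad\text{on }M\times(0,S].
\end{equation}
Then on $M\times(0,S]$ we have
\[
\theta(g,\ga)+u\le C\ep,\qquad\|g\|_S\le C\ep,\qquad|\nabla^kg|_g\le c_k(h)\ep\,t^{-k/2}.
\]
\end{thm}
\begin{proof}
Fix $(x,t)$. We apply Lemma \ref{comp}(i) on $[0,s]$, $s\le t$, with $\hat g=\ga(t)$, $\varphi=\varphi_{x,t}$ and $\mu=\mu_t$. This is allowed by Lemma \ref{geom}(iv), and $\int_0^t\mu_t\le C$. By \eqref{osc} and \eqref{weight}, $I(0)\le C\ep^2$. Also $|\nabla\hat g|^2_{\hat g}\le\ep^2/t$ and $|R|_{g(s)}\le\ep^2s^{-1/2}$. Thus
\begin{equation}\label{L2}
\sup_{s\le t}\int_M\big(\bt(g(s),\ga(t))^2+u(s)^2\big)\varphi_{x,t}+\int_0^t\!\!\int_ME\varphi_{x,t}\le C\ep^2.
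\end{equation}

In adapted coordinates put $g'(y,s)=t^{-1}g(y,ts)$ and $u'(y,s)=u(y,ts)$. Then $g'$ solves \eqref{RDF2} with the same connection, and $u'$ solves \eqref{pot} for $g'$. Let
\begin{equation}\label{cyl}
\mathcal C=\{|y|<4\}\times(\tfrac14,1],\qquad\mathcal C'=\{|y|<2\}\times(\tfrac12,1].
\end{equation}
By \eqref{boot}, \eqref{scales} and Lemma \ref{geom}(i), we have $\theta(g',\de)\le\de_0+C\ep\le2\de_0$ on $\mathcal C$. By \eqref{L2} and \eqref{weight},
\[
\|g'-\de\|_{L^2(\mathcal C)}+\|u'\|_{L^2(\mathcal C)}\le C\ep .
\]
Lemma \ref{interior} now shows that on $\mathcal C'$ the derivatives of $g'-\de$ of order at most two are bounded by $C\ep$, and those of order $k$ by $c_k(h)\ep$. With the equation, this gives the pointwise estimates for $g$ at $(x,t)$.

The right hand side of the equation for $u'$ is at most $C\ep^2$ on $\mathcal C'$. The local maximum principle \cite[Ch.~VII]{Lieb} therefore gives
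\[
u'(0,1)\le C\|u'\|_{L^2(\mathcal C')}+C\ep^2\le C\ep .
\]
Finally, $B_{g(t)}(x,\sqrt t)$ lies between the $\ga(t)$-balls of radii $\sqrt t/2$ and $2\sqrt t$. So the integral term in $\|g\|_S$ is bounded by \eqref{L2} and \eqref{weight}.
\end{proof}

\section{Existence and regularity}\label{secexist}
We use the following result of Shi \cite{Shi}, in the form given in \cite[Theorem A.1]{LS}. If a smooth metric is uniformly equivalent to $h$ and all of its $\nabla$-derivatives are bounded, then it is the initial value of a regular solution on some interval $[0,S]$.

We also need a mollifier. Let $\zeta\geq0$ be smooth, supported in $[0,1)$ and equal to $1$ near $0$. For small $s>0$ set
\begin{equation}\label{moll}
\begin{gathered}
M_sA(x)=\int k_s(x,z)P_{z,x}A(z)\,dh(z),\\
k_s(x,z)=\frac{\zeta(d_h(x,z)/s)}{\int\zeta(d_h(x,\cdot)/s)\,dh}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}: existence, (i) and (ii)]
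We normalise $\ga$, put $T=\tau/2$, and choose $T\geq t_i\searrow0$.

\emph{Step 1: smooth initial values.} Let $\hat g_i$ be equal to $g_0$ where $\theta(g_0,\ga(t_i))\le6\ep$, and to $\ga(t_i)$ elsewhere. By Lemma \ref{ref}(i), $\hat g_i\to g_0$ locally in measure. The metric $\ga(t_i)$ is uniformly equivalent to $h$ and has bounded gradient, and $\theta$-balls are convex. So for $s_i$ small enough the metrics $g_{0,i}=M_{s_i}\hat g_i$ satisfy
\[
\theta(g_{0,i},\ga(t_i))\le7\ep,\qquad g_{0,i}\to g_0\ \text{ locally in measure}.
\]
Each $g_{0,i}$ is smooth, with bounded derivatives of all orders.

The family $\ga_i(t)=\ga(t+t_i)$, $t\in(0,T]$, is $\ep$-slow and normalised. We claim that it is a $C\ep$-reference family for $g_{0,i}$. For $t\le t_i$ we have $\theta(g_{0,i},\ga_i(t))\le8\ep$ everywhere. For $t\geq t_i$, the ball $B_{\ga_i(t)}(x,\sqrt t)$ is contained in $B_{t+t_i}(x)$ and has comparable volume, so the claim follows from Lemma \ref{ref}(ii).

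\emph{Step 2: a uniform existence time.} Let $g_i$ be a maximally extended solution starting at $g_{0,i}$ which is regular on compact time intervals. Let $u_i$ be its potential with zero initial value. Condition \eqref{boot} holds for $(g_i,\ga_i,u_i)$ on a short interval.

As long as it holds, Theorem \ref{apriori} gives
\[
\theta(g_i,\ga_i)+u_i\le C\ep\le\tfrac12\min\{\de_0,U_0\},
\]
together with bounds for all derivatives away from $t=0$. So $g_i$ extends regularly to the right endpoint of any such interval. If that endpoint is less than $T$, Shi's theorem continues $g_i$ beyond it, and \eqref{boot} persists for a while because the time derivatives of $g_i,\ga_i,u_i$ are bounded. Hence $g_i$ exists on $[0,T]$ and satisfies the estimates of Theorem \ref{apriori} there.

After passing to a subsequence, $g_i\to g$ and $u_i\to u$ smoothly on compact subsets of $M\times(0,T]$. The limit $g$ satisfies \eqref{a}, \eqref{b} and \eqref{c}. On each interval $[s,T]$ with $s>0$ it is regular, and $u\le U_0$ is a potential.

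\emph{Step 3: the initial value.} Let $\hat g$ be a test metric and $0<s\le t\le T$. If $t_i\le t$, then $|\nabla\varphi_{x,t}|^2_{g_i}\le\mu_t\varphi_{x,t}^2$ on $(0,t]$, by Lemma \ref{geom}(iv) and \eqref{scales}. We apply Lemma \ref{comp}(i) to $g_i$ on $[0,s]$ and let $i\to\infty$. This yields
\begin{equation}\label{init}
\int\bt(g(s),\hat g)^2\varphi_{x,t}\le C\int\bt(g_0,\hat g)^2\varphi_{x,t}+C(\hat g)\sqrt s.
\end{equation}
Fix $(x,t)$. By the triangle inequality,
\[
\limsup_{s\searrow0}\int\bt(g(s),g_0)^2\varphi_{x,t}\le C\int\bt(g_0,\hat g)^2\varphi_{x,t}.
\]
The right hand side is arbitrarily small for a suitable $\hat g$. This proves \eqref{d}.

\emph{Step 4: proof of (i).} Let $\lambda(A)$ be the largest eigenvalue of $A$ with respect to $h$, or else that of $A^{-1}$. By \eqref{slow}, $\log\lambda(\ga(t))$ differs on $B_t(x)$ from its value at $x$ by at most $\ep$. With \eqref{a} and \eqref{cheb} we get
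\[
\lambda(g(x,t))\le e^{C\ep}\lambda(g_0(w))\quad\text{for $w$ in three quarters of }B_t(x).
\]
This gives the pointwise bounds. For every $b>0$ it also gives
\[
\big(\lambda(g(t))^p1_{\{\lambda(g(t))>2b\}}\big)(x)\le2^{p+1}\fint_{B_t(x)}\lambda(g_0)^p1_{\{\lambda(g_0)>b\}}.
\]
If $\lambda(g_0)\in L^p_\loc$, then by \eqref{fub} the functions $\lambda(g(t))^p$ are locally uniformly integrable. Convergence in $L^p_\loc$ follows from \eqref{d} and Vitali's theorem.

\emph{Step 5: proof of (ii).} Let $g_0$ be continuous near a compact set $\Sigma$, and let $\beta>0$. Choose $\hat g$ with $\theta(g_0,\hat g)\le\beta$ near $\Sigma$. We use \eqref{init} with $s=t$ and the tail estimate in Lemma \ref{geom}(iii). For small $t$ and all $x\in\Sigma$ they give
\[
\fint_{B_t(x)}\bt(g(t),\hat g)^2\le C\beta^2 .
\]
By \eqref{lip} and \eqref{b}, the function $\bt(g(t),\hat g)$ is $C$-Lipschitz in adapted coordinates for small $t$. Its value at $x$ is therefore at most $C\beta^{2/(n+2)}$. As $\beta$ was arbitrary, (ii) follows.
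\end{proof}

\section{Uniqueness}\label{secunique}
\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
Let $\tilde g$ be as in (iii). Lemma \ref{interior}, applied in adapted coordinates as in the proof of Theorem \ref{apriori}, shows that $\tilde g$ is regular on every interval $[s,T']$ with $s>0$. Also $\theta(g,\tilde g)\le C_0\ep+\de_0\le\de_2$. We apply Lemma \ref{comp}(ii), with the potential $u$ from Step 2 above and $\mu=\mu_t$, and obtain
\[
\int|\tilde g-g|_g^2(t)\,\varphi_{x,t}\le C\int|\tilde g-g|_g^2(s)\,\varphi_{x,t}\qquad(0<s<t\le T').
\]
The function $|\tilde g-g|_g(s)$ is uniformly bounded. It tends to zero locally in measure, since both solutions converge to $g_0$ and $g_0$ is positive definite almost everywhere. Letting $s\searrow0$ gives $\tilde g(t)=g(t)$.

For (iv), let $g'$ be the solution obtained from a second reference family $\ga'$, with parameter at most $\ep_0$. By Lemma \ref{ref}(iii) and \eqref{a}, we have $\theta(g',\ga)\le C\ep_0\le\de_0$ for small times. So $g'=g$ there, by (iii). If $\omega(g_0)=0$, it follows that for every $\ep>0$ the estimate \eqref{c} holds on some initial time interval.
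\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The family $\ga=g$ is $\ep$-slow, and we normalise it. Fix $(x,t)$, and put $\varphi=\varphi_{x,t}$ and $J(s)=\int F(g(s),g(t))\varphi$. By \eqref{F} and \eqref{Fev}, with $\hat g=g(t)$,
\[
|\partial_sF-\dv X_F|\le C\big(E+\ep^2/t+|R|_g\big),\qquad|X_F|_g|\nabla\varphi|_g\le C(E+\mu_tF)\varphi .
\]
Therefore
\[
-J'(s)\le C\mu_t(s)J(s)+C\int\big(E+\ep^2/t+\ep^2s^{-1/2}\big)\varphi,\qquad J(t)=0.
\]
Applying \eqref{weight} to $f=\int_0^tE\,ds$ gives $\int_0^t\int E\varphi\le C\ep^2$. By Gronwall's lemma $J(s)\le C\ep^2$ for all $s\in(0,t]$. Letting $s\searrow0$, we find that $g$ is a $C_1\ep$-reference family for $g_0$. If $C_1\ep_1\le\ep_0$, then Theorem \ref{main}(iii), with $\ga=\tilde g=g$, identifies $g$ with the solution of that theorem.
\end{proof}

\section{Metrics with small oscillation}\label{secclasses}
In this section we prove Theorem \ref{classes}. Let $m(x,s)=M_sg_0(x)$ be the mollification \eqref{moll}. Let $\bar A$ be an inner product on $T_xM$, and put
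\[
\nu=\fint_{B_h(x,s)}|P_{z,x}g_0(z)-\bar A|_{\bar A}\,dh(z).
\]
For small $s$ and every $h$-unit vector $V$ we have, at $(x,s)$,
\begin{equation}\label{mest}
|m-\bar A|_{\bar A}+s|\partial_sm|_{\bar A}+s|\nabla_Vm|_{\bar A}\le C\nu+C(h)s^2e^{\theta(\bar A,h)}(1+\nu).
\end{equation}
Indeed, $k_s+s|\partial_sk_s|+s|\nabla_xk_s|\le Cs^{-n}$ and $\int k_s\,dh(z)=1$, so $\bar A$ may be subtracted wherever the kernel is differentiated. Differentiating $P_{z,x}$ in $x$ produces an endomorphism of $h$-norm at most $C(h)s$, and hence of $\bar A$-norm at most $C(h)se^{\theta(\bar A,h)}$.

\begin{proof}[Proof of Theorem \ref{classes}(i)]
Here $C$ may depend on $a$. Put $\ga(t)=m(\cdot,\sqrt t)$, so that $a^{-1}h\le\ga\le ah$ and
\[
B_h(x,\sqrt{t/a})\subset B_t(x)\subset B_h(x,\sqrt{at}).
\]
Use \eqref{mest} with $s=\sqrt t$ and $\bar A=A_{x,\sqrt{at}}$, for which $\nu\le C\eta$. It shows that $\ga$ is $C\eta$-slow for small $t$, and then that $|P_{z,x}\ga(z,t)-\bar A|_h\le C\eta$ on $B_h(x,\sqrt{at})$. Hence
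\[
\fint_{B_t(x)}\bt(g_0,\ga(t))^2\le C\fint_{B_t(x)}|g_0-\ga(t)|_h\le C\eta.\qedhere
\]
\end{proof}

In the unbounded case the balls $B_t(x)$ can be very thin. We mollify at the scale of their longest axis, and use $p>n-1$ to control the directions across that axis.

\begin{proof}[Proof of Theorem \ref{classes}(ii)]
On almost every coordinate line both $g_0$ and $g_0^{-1}$ are absolutely continuous, so \eqref{lip} holds for $g_0$ in the weak sense. We use the John--Nirenberg inequality \cite{JN} in the following form. If a function $f$ has mean oscillation at most $\beta$ on all balls contained in a Euclidean ball $\Omega$, then $\fint_{\Omega'}\exp(|f-f_{\Omega'}|/C\beta)\le C$ on the concentric ball $\Omega'$ of half the radius, where $f_{\Omega'}$ is the mean of $f$.

\emph{Step 1: estimates for $m$.} The function $\theta_0=\theta(g_0,h)$ satisfies $|\nabla\theta_0|_h\le|Dg_0|$. By the Poincar\'e inequality its mean oscillation on small balls is at most $C\eta$. If $\eta_0$ is small, it follows that
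\[
N:=\sup_x\|e^{\theta_0}\|_{L^n(B_h(x,1))}<\infty .
\]
Let $s\le s_0$, where $s_0$ is small depending on $h,N,\eta,r_0$. On $\Omega=\{v\in T_xM:|v|_h<4ns\}$ define
\[
A(v)=P_{\exp_xv,x}\,g_0(\exp_xv),\qquad G^2=\sum_j|\partial_jA|_A^2,
\]
using $h$-orthonormal coordinates on $T_xM$. The connection form of a radially parallel frame is bounded by $C(h)s$, so $G\le C|Dg_0|+C(h)se^{\theta_0}$. Since $p\le n$, every ball $\Omega_r\subset\Omega$ of radius $r$ satisfies
\begin{equation}\label{morrey}
r\Big(\fint_{\Omega_r}G^p\Big)^{1/p}\le C\eta+C(h)Ns\le C\eta .
\end{equation}
Integrating along segments, as in the usual proof of the Poincar\'e inequality, we get $\fint_\Omega\fint_\Omega\theta(A(v),A(v'))\le C\eta$. So there is an inner product $\bar A$ such that
\begin{equation}\label{fdef}
f=\theta(A,\bar A)\quad\text{satisfies}\quad\fint_\Omega f\le C\eta,\qquad|\partial f|\le G.
\end{equation}
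By \eqref{morrey} and the John--Nirenberg inequality, $\fint_{|v|<s}(e^f-1)\le C\eta$, and therefore $\nu\le C\eta$. From $\theta(\bar A,h)\le f+\theta_0$ and Jensen's inequality we get $e^{\theta(\bar A,h)}\le CN/s$. Thus \eqref{mest} yields, for $h$-unit vectors $V$,
\begin{equation}\label{m2}
\theta(m,\bar A)+s|\partial_sm|_m+s|\nabla_Vm|_m\le C\eta,\qquad e^{\theta(m,h)}\le CN/s.
\end{equation}

\emph{Step 2: the slow family.} Put $q(x,s)=s^2/\tr_{m(x,s)}h$. By \eqref{m2},
\[
|s\,\partial_s\log q-2|+s|\nabla\log q|_h\le C\eta\le1,
\]
and $q(\cdot,s_0)$ is bounded between two positive constants. Let $\tau=\frac12\inf q(\cdot,s_0)$. For $t\le\tau$ the equation $q(x,\sigma)=t$ has a unique solution $\sigma=\sigma(x,t)<s_0$. It is smooth, and
\[
t|\partial_t\sigma|\le\sigma,\qquad|\nabla\sigma|_h\le C\eta,\qquad\inf\sigma(\cdot,\tau)>0.
\]
Define $\ga(x,t)=m(x,\sigma(x,t))$. Then $\tr_\ga h=\sigma^2/t$, so $|V|_h\le\sigma t^{-1/2}|V|_\ga$ for all $V$. With \eqref{m2} this shows that $\ga$ is $C\eta$-slow. We normalise it.

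\emph{Step 3: the mean oscillation.} Fix $(x,t)$, and take $s=\sigma(x,t)$ in Step 1. Consider the ellipsoid $\mathcal E=\{v:\ga(x,t)(v,v)<4t\}$. By Lemma \ref{geom}(i), $\exp_x\mathcal E$ contains $B_t(x)$ and has comparable volume, and its radial geodesics have $\ga(t)$-length at most $3\sqrt t$. So \eqref{slow} and \eqref{m2} give
\[
\theta(g_0,\ga(t))(\exp_xv)\le f(v)+C\eta\quad\text{for }v\in\mathcal E .
\]

Since $\tr_\ga h=s^2/t$, the longest semi-axis of $\mathcal E$ has length between $2s/\sqrt n$ and $2s$. Take it as the $v_1$-axis, and write $v=(v_1,v')$. Then $\mathcal E\subset Q=(-2s,2s)^n\subset\Omega$. The distribution of $v_1$ under normalised Lebesgue measure on $\mathcal E$ has density at most $C/s$. As $p>n-1$, Morrey's inequality on the $(n-1)$-dimensional slices of $Q$ gives, for almost every $v_1$,
\[
\operatorname*{ess\,sup}_{v'}f(v_1,v')\le\fint f(v_1,v')\,dv'+C(n,p)\,s\Big(\fint G(v_1,v')^p\,dv'\Big)^{1/p}.
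\]
Integrating in $v_1$, and using \eqref{morrey} and \eqref{fdef}, we obtain
\[
\fint_{\mathcal E}f\le C\fint_Qf+C(n,p)\,s\Big(\fint_QG^p\Big)^{1/p}\le C(n,p)\eta .
\]
Since $\bt^2\le\theta$, condition \eqref{osc} holds with $\ep^2=C(n,p)\eta$.
\end{proof}

\section{A bounded metric which does not flow}\label{seccounter}
The metric of Theorem \ref{counter} contains necks at a sequence of scales tending to zero. That thinner and thinner necks should obstruct short time existence is a familiar idea from the non-compact setting, see \cite{Top}. The point here is to force a neck to pinch without any information about the solution elsewhere. Our use of the heat equation for this is in the spirit of the variance and scalar curvature bounds of Bamler \cite{Bam}.

We use Perelman's pseudolocality theorem \cite[Theorem 10.3]{Per}, see also \cite{Lu}. It provides $c=c(n)>0$ with the following property. Let $\ell(t)_{t\in[0,cr^2]}$ be a Ricci flow on a closed manifold. Suppose that at time $0$ the ball $B(x,r)$ has $|\Rm|\le r^{-2}$ and volume at least $1-c$ times the Euclidean value. Then $|\Rm|(x,t)\le(cr^2)^{-1}$ for all $t\le cr^2$.

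\begin{lemma}\label{local}
There are $c_1,c_2\in(0,1)$, depending only on $n$, with the following property. Let $\ell(t)_{t\in[0,r^2]}$ be a Ricci flow on a closed manifold. Suppose that in a chart $\{|y|<r\}$ we have $\sum_{j\le2}r^j|\partial^j(\ell(0)-\de)|\le c_1$. Then on $\{|y|\le r/2\}\times[0,c_2r^2]$ we have $|\Rm|\le Cr^{-2}$ and $\frac12\ell(0)\le\ell(t)\le2\ell(0)$.

Furthermore, let $v$ satisfy $\partial_tv\geq\Delta_{\ell(t)}v$ on $\{|y|\le r/2\}\times[t_0,t_1]$, where $t_1\le c_2r^2$. If $v\geq b-K$ there, with $K\ge0$, and $v(\cdot,t_0)\geq b$, then $v(0,t_1)\geq b-CK(t_1-t_0)/r^2$.
\end{lemma}
\begin{proof}
Pseudolocality, applied to the balls of radius $r/8$ with centres in $\{|y|<3r/4\}$, gives the curvature bound and hence the bound for $\ell(t)$. Shi's local estimates \cite{Shi} give $|\nabla^{\ell(t)}\Rm|\le Cr^{-2}t^{-1/2}$ on $\{|y|\le r/2\}$. Integrating in time, we find that the Christoffel symbols of $\ell(t)$ are bounded by $C/r$ there. So $|\Delta_{\ell(t)}|y|^2|\le C$, and $b-4K(|y|^2+C(t-t_0))/r^2$ is a lower barrier for $v$.
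\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $L=L(n)$ be large. Choose a smooth metric $\beta$ on $\R^n$ which is Euclidean outside a compact set and contains the round cylinder $Z=S^{n-1}\times[-L,L]$ of radius one. We arrange that $\R^n\setminus Z$ has two components, each of which contains a Euclidean ball of radius $L$. A rotationally symmetric metric will do. Let $z$ be the axial coordinate on $Z$. Choose $L'$ so that $Z$, these two balls and the support of $\beta-\de$ are compactly contained in $\{|x|<L'\}$.

Take a smooth metric on $M$ which is Euclidean in a chart $\{|x|<1\}$ centred at $o$. For $i\geq1$ put $x_i=2^{-i}e_1$ and $r_i=2^{-i-2}/L'$. On the disjoint balls $\{|x-x_i|<L'r_i\}$ replace the metric by $\beta_{ab}((x-x_i)/r_i)$. The resulting metric $g_0$ is uniformly equivalent to $h$ and satisfies $|\partial^kg_0|\le C_k|x|^{-k}$. This proves (i).

Suppose that $g(t)_{t\in(0,T]}$ is a solution as in (ii). By Lemma \ref{C2}, $g(t)\to g_0$ in $C^2_\loc(M\setminus\{o\})$. Fix $i$ with $2L^2r_i^2\le T$, and then choose $s<T/2$ very small. Rescaling the related Ricci flow, we obtain a smooth Ricci flow $\ell(t)_{t\in[0,L^2]}$ on $M$ with $\ell(0)=r_i^{-2}g(s)$. On the $i$-th ball, $\ell(0)$ is as close to $\beta$ in $C^2$ as we wish. Its scalar curvature satisfies
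\begin{equation}\label{scal}
(\partial_t-\Delta)\Sc\geq\tfrac2n\Sc^2,\quad\text{and hence}\quad\Sc\geq-\tfrac n{2t}\quad\text{on }M.
\end{equation}
In the rest of the proof, gradients and Laplacians are those of $\ell(t)$.

The cylinder has scalar curvature $(n-1)(n-2)\geq2$. Apply Lemma \ref{local}, with a radius $r=r(n)$ and $v=\Sc$, around each point of $\{|z|\le L/2\}$. It gives a time $t_0=t_0(n)\in(0,1)$, independent of $L$, at which
\[
\Sc\geq1\quad\text{and}\quad|\nabla z|\le2\qquad\text{on }\{|z|\le L/2\}.
\]

The cylinder separates $M$. Let $w$ solve the heat equation along $\ell(t)$ for $t\geq t_0$, with initial value equal to $z$ on $\{|z|\le L/2\}$ and to $\pm L/2$ on the two sides. By the maximum principle, $|w|\le L/2$ and $|\nabla w|\le2$. Put $t_1=t_0+n$. Apply Lemma \ref{local} to $\pm w$ in the two Euclidean balls, with $r=L$, $b=L/2$ and $K=L$. If $L$ is large, it shows that $w(\cdot,t_1)$ takes both signs. So $w(x_*,t_1)=0$ at some point $x_*$.

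Let $K_0=4+2n/t_0$ and
\[
\rho=1-K_0L^{-2}\big(w^2+8(t-t_0)\big).
\]
By \eqref{scal} and the choice of $t_0$, we have $\rho\le\Sc$ on $M$ at time $t_0$. Since $(\partial_t-\Delta)w^2=-2|\nabla w|^2\geq-8$, we also have $(\partial_t-\Delta)\rho\le0$. As long as its denominator is positive on $M$, the function
\[
\hat\rho=\frac{\rho}{1-\frac2n(t-t_0)\rho}
\]
is increasing and convex in $\rho$. It therefore satisfies $(\partial_t-\Delta)\hat\rho\le\frac2n\hat\rho^2$, and so $\Sc\geq\hat\rho$. But for large $L$ we have $\rho(x_*,t_1)=1-8nK_0L^{-2}>\frac12$, so the denominator is negative at $(x_*,t_1)$. Hence $\Sc$ becomes unbounded before time $t_1$. This contradicts the smoothness of $\ell$.
\end{proof}

\appendix
\section{Local estimates}\label{app}
Estimates of the following kind go back to \cite{Shi,Simon}. We need a version in which $g$ is not compared with $h$, so we include the proof. The linear $L^p$ and Schauder estimates can be found in \cite[Ch.~IV, VII]{Lieb}. The cylinders $\mathcal C,\mathcal C'$ are those of \eqref{cyl}.

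\begin{lemma}\label{interior}
There is a $\de_1(n)>0$ such that the following holds. Let $g$ be a smooth solution of \eqref{RDF2} on $\mathcal C$, in coordinates in which $\|\Gamma\|_{C^2}\le1$ and $|g-\de|\le\de_1$. Then for $k\geq2$
\[
\sum_{j\le k}\sup_{\mathcal C'}|\partial^j(g-\de)|\le C_k\big(\|g-\de\|_{L^2(\mathcal C)}+\|\Gamma\|_{C^k}\big),
\]
where $C_k$ depends only on $n$, $k$ and an upper bound for $\|\Gamma\|_{C^k}$.
\end{lemma}
\begin{proof}
The tensor $w=g-\de$ satisfies
\[
|\partial_tw-\Delta_\de w|\le C\big(\de_1|\partial^2w|+|\partial w|^2+1\big).
\]
Let $p=2n+4$, and let $\xi$ be a cut-off function which vanishes near the parabolic boundary of $\mathcal C$ and equals $1$ near $\overline{\mathcal C'}$. Integration by parts in space and the $L^p$ estimate for $\xi^2w$ give, respectively,
\begin{align*}
\|\xi\partial w\|_{2p}^2&\le C\de_1\|\xi^2\partial^2w\|_p+C,\\
\|\xi^2\partial^2w\|_p+\|\xi^2\partial_tw\|_p&\le C\big(\de_1\|\xi^2\partial^2w\|_p+\|\xi\partial w\|_{2p}^2+1\big).
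\end{align*}
For small $\de_1$ we can absorb terms, and so bound $w$ in $W^{2,1}_p$ near $\overline{\mathcal C'}$. Thus $w$ and $\partial w$ are bounded in a parabolic H\"older norm, and Schauder estimates bound $w$ in $C^{k,\alpha}$ there.

The equation can now be read as the linear system
\[
\partial_tw=g^{ab}\partial_a\partial_bw+b*\partial w+f,
\]
whose coefficients are bounded in $C^{k-2,\alpha}$, and where $\|f\|_{C^{k-2,\alpha}}\le C_k\|\Gamma\|_{C^k}$. The interior Schauder estimate and interpolation give the claim.
\end{proof}

\begin{lemma}\label{C2}
Let $g$ be a smooth solution of \eqref{RDF} on $\Omega\times(0,T]$, where $\Omega\subset M$ is open. If $g(t)$ converges locally uniformly to a smooth metric $g_0$ as $t\searrow0$, then it converges in $C^2_\loc(\Omega)$.
\end{lemma}
\begin{proof}
We work in a small coordinate ball, and constants may depend on $g_0$ and $h$. Let $\dot g_0$ be the right hand side of \eqref{RDF2} evaluated at $g_0$. Put $w=g-g_0-t\dot g_0$ and $\Box=\partial_t-g^{ab}\partial_a\partial_b$. Then
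\[
|\Box w|\le C\big(|\partial w|^2+|\partial w|+|w|+t\big).
\]
For small $t$ the norm $|w|$ is small, and hence $\Box|w|^2\le C(|w|^2+t^2)$.

For large $L$, the function $b=(Lt+|x-x_0|^2)^3$ satisfies $\Box b\geq t^2$. The maximum principle on a ball of fixed radius about $x_0$ gives $e^{-Ct}|w|^2\le C'b$. So $|w|\le Ct^{3/2}$, locally uniformly. Lemma \ref{interior}, applied on cylinders of size $\sqrt t$ after normalising $g_0(x_0)$, gives $|\partial^kw|\le C_kt^{-k/2}$. Interpolating between $k=0$ and $k=12$ on balls of radius $\sqrt t$, we obtain $|\partial w|+|\partial^2w|\le Ct^{1/4}$.
\end{proof}

\end{document}
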